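\documentclass[onecolumn,prl,aps,amsmath,amssymb,floatfix]{revtex4-1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathsf E}

\begin{document}

\title{Fate of cavity-mediated Josephson oscillations in a two-component condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-component condensate in a driven lossy cavity has been predicted to support a trapped phase
and a phase of undamped Josephson oscillations. We determine its long-time mean-field dynamics
without eliminating the cavity. At every finite linewidth and nonzero interaction, the elliptic
Josephson fixed points are weak spirals. We obtain their Lyapunov coefficient in closed form: one
point attracts, with amplitude decaying as $t^{-1/2}$, and the other repels. For a large but finite
linewidth we prove a global phase diagram. Every initial state relaxes to a fixed point, unless the
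cavity detuning lies in a narrow window on one side of resonance, where periodic orbits survive.
Both edges of this window are determined. Without interaction, an explicit Lyapunov function shows
that any detuning destroys the oscillating phase above threshold, at any linewidth and coupling.
\end{abstract}

\maketitle

A lossy cavity that couples two states of a condensate also responds to the atoms, and it does so
with a delay \cite{ritsch}. Huang \emph{et al.}\ \cite{huang} studied this back-action for a
Raman-coupled two-component condensate. From a linear analysis on resonance and from simulations,
they found a trapped phase with spiral fixed points, and zero and $\pi$ Josephson oscillations
around elliptic points, similar to those in a double well \cite{smerzi}. When the cavity is
eliminated, their model becomes cooperative resonance fluorescence \cite{drummond} with an Ising
interaction, now known as a boundary time crystal \cite{iemini,piccitto}. That flow is reversible
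and has a conserved quantity, which protects a continuum of closed orbits
\cite{iemini,piccitto,nakanishi}. Isolated cycles have been obtained from spin-only models by adding
nonlinear dissipation \cite{yang}. With the cavity retained, Mattes, Lesanovsky and Carollo
\cite{mattes} proved that a periodic orbit exists at every linewidth above a threshold drive, for
noninteracting atoms on resonance. Qualitatively similar behavior off resonance is reported for
related models in Ref.~\cite{nairn}. These works do not decide whether the oscillations last forever
once an interaction or a detuning acts together with the delay.

In this work we show that in general they do not. We first find the linear stability of the fixed
points exactly (Result 1). We then derive an identity for the drift of the formerly conserved
quantity. It gives the nonlinear stability of the elliptic points at any linewidth (Result 2), and
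the global phase diagram for a fast cavity (Result 3). Finally, we prove global relaxation at
arbitrary linewidth in two detuned regimes (Result 4). All statements concern the mean-field
equations.

We use the model of Ref.~\cite{huang},
\begin{equation}
\mathcal H=\delta\,\hat n_a+U_0(\hat n_b^2+\hat n_c^2)+V_0\hat n_b\hat n_c
+g_0(\hat a^\dagger\hat c^\dagger\hat b+\mathrm{H.c.})+i\eta_l(\hat a^\dagger-\hat a),
\end{equation}
with $N$ atoms in the modes $\hat b,\hat c$, cavity detuning $\delta$ and photon loss rate
$\kappa>0$. As there, $g=g_0\sqrt N>0$, $\eta=\eta_l/\sqrt N>0$ and $\K=N(U_0-V_0/2)$. We abbreviate
\begin{equation}
\gamma=\kappa/2,\qquad \mu=\gamma+i\delta,\qquad G=g^2,\qquad \chi=-2\K .
\end{equation}
Let $\sigma=2\bar cb/N$, $z=(|b|^2-|c|^2)/N$ and $\beta=-2g_0a$, where a bar denotes complex
conjugation. Then $|\sigma|^2+z^2=1$, and the mean-field equations are
\begin{equation}
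\dot\sigma=iz(\chi\sigma-\beta),\qquad \dot z=\im(\bar\beta\sigma),\qquad
\dot\beta=-\mu\beta+iG\sigma-2g\eta .
\label{mf}
\end{equation}
All trajectories enter a fixed bounded set. The map $(\sigma,\beta)\to(-\bar\sigma,\bar\beta)$
reverses the signs of both $\K$ and $\delta$, so results for $\K<0$ follow from those for $\K>0$.

It is useful to describe the field by a delayed copy $p$ of $\sigma$, through
$\beta=-2g\eta/\mu+i\Gamma p$. We define
\begin{equation}
\Gamma=\frac G\mu,\qquad \lambda=\Gamma+i\chi,\qquad \sigma_*=\frac{-2g\eta}{\mu\chi-iG},\qquad
\zeta=\sigma-\sigma_*,\qquad q=p-\sigma_* .
\end{equation}
For given $z(t)$ the remaining equations are then linear and homogeneous:
\begin{equation}
\dot\zeta=z(i\chi\zeta+\Gamma q),\qquad \dot q=\mu(\zeta-q).
\label{lin}
\end{equation}

A fixed point has either $\beta=\chi\sigma$ or $z=0$. The first case gives the trapped points
$T_\pm$, with $\zeta=q=0$ and $z=\pm(1-|\sigma_*|^2)^{1/2}$, when $|\sigma_*|<1$. In the second case
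$\beta=B\sigma$ with real $B$, and $(\mu B-iG)\sigma=-2g\eta$. This gives the Josephson points
$J_\pm$,
\begin{equation}
B_\pm=\frac{\delta G\pm\mathcal R}{|\mu|^2},\qquad
\mathcal R=\sqrt{4g^2\eta^2|\mu|^2-\gamma^2G^2},\qquad w_\pm\equiv B_\pm-\chi ,
\end{equation}
when the radicand is positive. For $\K=\delta=0$ they are the dressed states of Ref.~\cite{alsing}.
On resonance, $J_+$ is the $\pi$ point of Ref.~\cite{huang} and $J_-$ is its zero point. Evaluating
$|\mu B-iG|^2-4g^2\eta^2$ at $B=\chi$ shows that $|\sigma_*|>1$ is equivalent to $w_-<0<w_+$.

\textbf{Result 1.} \emph{Whenever they exist, $T_-$ is exponentially stable and $T_+$ is unstable.
If $\pm w_\pm<0$, then $J_\pm$ is a saddle with one unstable direction. If $\pm w_\pm>0$, then
$J_\pm$ is exponentially stable for $\pm\delta>0$, has two unstable directions for $\pm\delta<0$,
and is elliptic only for $\delta=0$.}

At $T_\pm$ the linearization is Eq.~(\ref{lin}) with constant $z$. Its eigenvalues obey
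$(\Lambda+\mu)(\Lambda-i\chi z)=Gz$, so that
$\re\Lambda=Gz(\re\Lambda+\gamma)/|\Lambda+\mu|^2$. For $z<0$ this forces $-\gamma<\re\Lambda<0$.
For $z>0$ each real part is positive or below $-\gamma$. The two add up to $-\gamma$, so one is
positive.

Near $J_\pm$ we rotate all complex variables by a constant phase and write $\sigma=1+x+iy$ and
$\beta=B+u+iv$. Then $x=-(y^2+z^2)/2$ up to quartic terms, and
\begin{equation}
\dot y=-z(w+u-\chi x),\quad \dot z=(B+u)y-(1+x)v,\quad
\dot u=-\gamma u+\delta v-Gy,\quad \dot v=-\gamma v-\delta u+Gx .
\label{loc}
\end{equation}
The characteristic equation is
\begin{equation}
(\Lambda^2+Bw)\left[(\Lambda+\gamma)^2+\delta^2\right]=\delta Gw .
\label{char}
\end{equation}
For $\delta=0$ its roots are $-\gamma,-\gamma,\pm\sqrt{-Bw}$. For $\delta\ne0$ the first column of
its Routh array is $1,\ 2\gamma,\ |\mu|^2,\ 2\gamma\delta Gw/|\mu|^2,\ \pm\mathcal Rw$. Counting sign
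changes proves Result 1. The role of the sign of $\delta$ is the collective form of cavity-induced
dressed-state pumping \cite{lewenstein}.

The nonlinear analysis rests on one exact identity. Where $q\neq0$, put
\begin{equation}
\frac{\ln q}{\lambda}=\tau+iI,\qquad Z=\frac{\dot q}{\lambda q}=h+ik,
\end{equation}
so that $\dot\tau=h$ and $\dot I=k$. Inserting $\zeta=q(1+\lambda Z/\mu)$ into Eq.~(\ref{lin}) gives
\begin{equation}
\dot Z=(z-Z)(\mu+i\chi Z)-\Gamma Z^2 .
\label{ric}
\end{equation}
Let $M=\chi|Z|^2+2\delta h-2\gamma k$ and $S=|\mu+i\chi Z|^2=|\mu|^2+\chi M$. Then
$\dot M=2\re[i\,\overline{(\mu+i\chi Z)}\,\dot Z]$, from which $z$ drops out because it is real.
Using $\Gamma=G\bar\mu/|\mu|^2$, we find
\begin{equation}
\dot M=2Sk-2M\re(\Gamma Z).
\label{Mdot}
\end{equation}
For $\chi\ne0$ and $S>0$ it follows that
\begin{equation}
V=I-L,\qquad L=\frac1{2\chi}\ln\frac S{|\mu|^2},\qquad \dot V=\frac{M\re(\Gamma Z)}{S}.
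\label{Vdot}
\end{equation}

{\it Josephson oscillations on resonance}. At an elliptic point, linearization cannot decide
stability. The cubic term of the normal form decides it.

\textbf{Result 2.} \emph{Let $\delta=0$ and $\K\neq0$, and let $J_\pm$ be elliptic, with
$\omega^2=Bw>0$. On its center manifold the normal-form amplitude $A$ of $z$ obeys
$\dot A=\ell A^3+O(A^4)$, where}
\begin{equation}
\ell=\frac{3\chi wG^2\gamma\,(2\gamma^2+7\omega^2+w^2)}
{4(\gamma^2+\omega^2)^2(\gamma^2+4\omega^2)^2}\neq0 .
\label{ell}
\end{equation}
\emph{For $\K>0$ the $\pi$ point therefore attracts, with $A\simeq(2|\ell|t)^{-1/2}$, and the zero
point is unstable. For $\K<0$ their roles are exchanged.}

We choose units with $\gamma=1$, so that $\Gamma=G$. The center manifold is attracting and has a
coordinate $\xi$ with $\dot\xi=i\omega\xi+c_1\xi|\xi|^2+O(4)$, where $O(j)$ means $O(|\xi|^j)$
\cite{kuznetsov}. To the orders needed below, $\E=(1+\partial_t)^{-1}$ divides $\xi^m\bar\xi^n$ by
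$1+i(m-n)\omega$. The imaginary part of Eq.~(\ref{ric}) reads $\dot k=-k+O(2)$, so $k=O(2)$.
Equations (\ref{ric})--(\ref{Vdot}) then reduce to
\begin{equation}
z=h+\dot h+Gh^2+O(3),\qquad M=\E(\chi h^2-2GhM)+O(4),\qquad \dot V=GhM+O(5).
\label{red}
\end{equation}
We normalize $\xi$ by $h=\xi+\bar\xi+O(2)$, so that $A^2=4(1+\omega^2)|\xi|^2$. To leading order,
Eq.~(\ref{loc}) gives $y=\dot z/B$, $u=-G\dot h/B$ and $v=G\E x$. It also gives
\begin{equation}
\ddot z+\omega^2z=-Buz+\partial_t(uy-v)+O(3).
\end{equation}
The coefficient of $|\xi|^2$ in $z$ is therefore $2G$, and that in $h$ is zero. With $r=w/B$, the
coefficients of $\xi^2$ are
\begin{equation}
z_2=\frac{G(1+i\omega)[2+r+3i\omega(1+r)]}{3i\omega(1+2i\omega)},\qquad
h_2=\frac{z_2-G}{1+2i\omega}.
\end{equation}
Let $[f]$ be the coefficient of $|\xi|^4$ in $f$, and let $D=1+4\omega^2$. Then
\begin{align}
[h\,\E h^2]&=2\re\left\{h_2\left(\frac1{1-2i\omega}+\frac2{1+i\omega}\right)\right\}
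=-\frac{6G}{D}\left(\frac{1+2\omega^2(1+r)}{D}+\frac{1-\omega^2}{1+\omega^2}\right),\\
{}[h\,\E(h\,\E h^2)]&=2\re\left\{\frac1{1+i\omega}\left(2+\frac1{1+2i\omega}\right)\right\}
=\frac{6(1+2\omega^2)}{D(1+\omega^2)} .
\end{align}
Since $r\omega^2=w^2$, Eq.~(\ref{red}) yields
\begin{equation}
[\dot V]=\chi G\left([h\,\E h^2]-2G[h\,\E(h\,\E h^2)]\right)
=-\frac{12\chi G^2(2+7\omega^2+w^2)}{D^2}.
\end{equation}
To convert this into $c_1$ we need $V$ to second order. At the fixed point $\lambda q=-iw$, and the
deviation of $q$ is $\E(x+iy)$. Hence
\begin{equation}
V-V(J_\pm)=\frac{\E x}{w}-\frac{\chi(\E y)^2}{2w^2}-\frac M2+O(3).
\label{V2}
\end{equation}
The coefficient of $|\xi|^2$ here is
$-(1+r)(1+\omega^2)/w-\chi r/w^2-\chi=-2(1+\omega^2)/w$, where we used $\chi=B-w$. Thus
$[\dot V]=-4(1+\omega^2)\re c_1/w$. Restoring $\gamma$ in $\ell=\re c_1/(4+4\omega^2)$ proves
Eq.~(\ref{ell}).

For small detuning, Eq.~(\ref{char}) gives
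\begin{equation}
\re\Lambda=-\frac{\delta Gw\gamma}{(\gamma^2+\omega^2)^2}+O(\delta^2).
\label{rate}
\end{equation}
Resonance is therefore a nondegenerate Hopf bifurcation \cite{kuznetsov} at every linewidth. A
unique small limit cycle is born on the side $\K\delta<0$. It is stable when $\ell<0$, and to leading
order its amplitude is
\begin{equation}
A^2=\frac{4\delta\,(\gamma^2+4\omega^2)^2}{3\chi G\,(2\gamma^2+7\omega^2+w^2)} .
\end{equation}

{\it Trapped phase and global dynamics}. We now allow arbitrary initial states, in the fast-cavity
regime considered in Ref.~\cite{huang}. We fix $\K>0$, a bound $|\delta|\le\delta_{\max}$, and the
two rates
\begin{equation}
\Gamma_0=2g^2/\kappa,\qquad \Omega=4g\eta/\kappa .
\end{equation}
We exclude the two bifurcation values $\Omega=\Gamma_0$ and
$\Omega=\Omega_c\equiv(\Gamma_0^2+4\K^2)^{1/2}$. The small parameter is $\epsilon=1/\gamma$.

At $\epsilon=0$ we have $q=\zeta$ and $\lambda=\Gamma_0+i\chi$. This gives the flow of
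Refs.~\cite{iemini,piccitto},
\begin{equation}
\dot\zeta=z\lambda\zeta,\qquad \dot z=-\re(\lambda\bar\sigma\zeta),
\label{ad}
\end{equation}
whose conserved quantity is $I$. The point $\sigma$ moves in the unit disk along a logarithmic spiral
around $\sigma_*$. It turns back wherever the spiral crosses the unit circle, so an arc between two
crossings is a closed orbit. The tangencies with the circle are the points $J_\pm$. They exist for
$\Omega>\Gamma_0$ and are the only critical points of $I$. Near them
$I-I(J_\pm)\simeq-(z^2+By^2/w)/2w$. Hence $J_+$ is a center and a maximum of $I$, while $J_-$ is a
saddle for $\Omega<\Omega_c$ and a center for $\Omega>\Omega_c$. The source $T_+$ and the sink $T_-$
exist for $\Omega<\Omega_c$.

For $\Omega>\Gamma_0$ we define
\begin{equation}
\rho(C)=\frac{\oint_Cz^4\,dt}{\oint_Cz^2\,dt},\qquad \rho_*=\sup_C\rho(C)\in(0,1],\qquad
\Delta=\frac{\delta}{2\epsilon\chi\Gamma_0}=-\frac{\kappa^2\delta}{16\K g^2},
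\end{equation}
where the supremum runs over the closed orbits of Eq.~(\ref{ad}). For $\Omega\to\infty$ that flow
becomes a rigid rotation, and $\rho_*\to3/4$.

\textbf{Result 3.} \emph{For every $\theta>0$ there is a $\kappa_0$ such that the following holds for
all $\kappa>\kappa_0$ and $|\delta|\le\delta_{\max}$.
(i) If $\Omega<\Gamma_0$, or $\Delta\le0$, or $\Delta\ge\rho_*+\theta$, then every solution of
Eq.~(\ref{mf}) converges to a fixed point. Almost every solution converges to a point listed in
Table~\ref{tab}.
(ii) If $\Omega>\Gamma_0$ and $0<\Delta\le\rho_*-\theta$, then a nonempty open set of initial states
converges to nonconstant periodic orbits.}

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
\hline\hline
Drive & $\Delta\le0$ (including resonance) & $\Delta\ge\rho_*+\theta$\\ \hline
$\Omega<\Gamma_0$ & \multicolumn{2}{c}{$T_-$ for every $\Delta$}\\ \hline
$\Gamma_0<\Omega<\Omega_c$ & $T_-$ and $J_+$ & $T_-$\\ \hline
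$\Omega>\Omega_c$ & $J_+$ & $J_-$\\ \hline\hline
\end{tabular}
\caption{All attractors outside the oscillating window, for $\K>0$ and $\kappa>\kappa_0$. For
$\K<0$, exchange $J_+$ and $J_-$.}
\label{tab}
\end{table}

The proof has four steps.

(1) \emph{Reduction to a sphere.} The field obeys $\epsilon\dot q=(1+i\epsilon\delta)(\zeta-q)$, and
$\dot\zeta$ is eventually bounded uniformly in $\epsilon$. So every trajectory comes within
$O(\epsilon)$ of the sphere $q=\zeta$. Fenichel's theorem \cite{fenichel} states that a compact,
normally attracting invariant manifold persists under small perturbations, and that each nearby
trajectory is asymptotic to one on it, through a continuous projection. Here the perturbed sphere is
smooth to any fixed order, jointly in the point, $\epsilon$ and $\delta$. We work on this sphere.

By the Poincar\'e--Bendixson theorem \cite{perko}, a limit set is a fixed point, a periodic orbit, or
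a union of fixed points and connecting orbits. By Results 1 and 2, every fixed point on the sphere
attracts or repels, apart from at most one saddle. It thus suffices to study periodic orbits and
homoclinic loops of this saddle. We call both cycles.

We need a single-valued branch of $\ln q$ on all cycles. For $\Omega>\Omega_c$ we have
$|\sigma_*|>1$, so there is one on the whole sphere, which we call $\mathcal U$. For
$\Omega<\Omega_c$, follow a spiral from $\sigma_*$ until it first meets the unit circle. For all but
at most two spirals this is a crossing, which gives an orbit of Eq.~(\ref{ad}) from $T_+$ to $T_-$.
The closure of such an orbit has a neighborhood in which, for all small $\epsilon$, every point tends
to $T_-$ forward in time or to $T_+$ backward in time. No cycle meets this neighborhood. For
$\Omega<\Gamma_0$ all spirals cross the circle outward, so finitely many such neighborhoods cover the
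sphere and there is no cycle. For $\Gamma_0<\Omega<\Omega_c$, let $\mathcal U$ be the complement of
one such neighborhood. The sphere minus an arc is simply connected, so $\ln q$ is single-valued near
$\mathcal U$.

(2) \emph{The drift law.} Let $d$ be the distance to $\{J_+,J_-\}$. We claim that near $\mathcal U$
there is a function $\mathcal V=I+O(\epsilon^2)$ with
\begin{equation}
\dot{\mathcal V}=4\epsilon^3\chi\Gamma_0^2
\left\{\Delta z^2-z^4+O\big(\epsilon|\Delta|d^2+\epsilon d^4\big)\right\}.
\label{drift}
\end{equation}
In deriving it, $O(\epsilon^j)$ stands for $\epsilon^j$ times a jointly smooth function, so
expansions may be differentiated along the flow.

Since $\zeta-q=O(\epsilon)$, the function $Z=\mu(\zeta-q)/\lambda q$ is smooth at $\epsilon=0$.
Equation (\ref{ric}) gives first $Z=z+O(\epsilon)$, and then
\begin{equation}
z=h+\epsilon(\dot h+\Gamma_0h^2)+O(\epsilon^2),\qquad k=O(\epsilon^2).
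\label{zh}
\end{equation}
With $M_0=2\delta h+\chi h^2$, Eq.~(\ref{Mdot}) gives
$M=M_0-\epsilon(\dot M_0+2\Gamma_0hM_0)+O(\epsilon^2)$. Equation (\ref{Vdot}) becomes
\begin{equation}
\frac{\dot V}{\epsilon^2\Gamma_0}=(2\delta h^2+\chi h^3)(1-2\epsilon\Gamma_0h)
-\epsilon\,\partial_t\!\left(\delta h^2+\tfrac23\chi h^3\right)+\epsilon^2R_1 ,
\label{R1}
\end{equation}
with smooth $R_1$.

The term $\chi h^3$ is nearly a time derivative. Put $F=1-|p|^2$. From $\sigma=p+\dot p/\mu$ and
$z^2=1-|\sigma|^2$ we get $z^2=F+\epsilon\dot F+O(\epsilon^2)$. Comparison with Eq.~(\ref{zh}) gives
$F=h^2+2\epsilon\Gamma_0h^3+O(\epsilon^2)$, so
\begin{equation}
h^3=hF-2\epsilon\Gamma_0h^4+\epsilon^2R_2 ,
\label{R2}
\end{equation}
with smooth $R_2$. Now $F=1-|\sigma_*+e^{\lambda(\tau+iI)}|^2$. Let $\Psi(\tau,I)$ be its primitive
in $\tau$, and let $\Psi_I=\partial\Psi/\partial I$. Since $\dot\tau=h$ and $\dot I=\dot V+\dot L$,
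\begin{equation}
hF=\partial_t(\Psi-L\Psi_I)+\epsilon^2R_3,\qquad \epsilon^2R_3=L\dot\Psi_I-\Psi_I\dot V .
\label{R3}
\end{equation}
Here $R_3$ is smooth, because $L$ and $\dot V$ are $O(\epsilon^2)$.

It remains to control the remainders near $J_\pm$. The functions $Z,M,L,F$ and all time derivatives
vanish there. At $\delta=0$ we also have $k+\epsilon\dot k=O(d^2)$ and
$F+\epsilon\dot F=z^2+\epsilon^2|\dot p|^2$. Since $-1/\epsilon$ is not an eigenvalue on the sphere,
the linear parts of $k$ and $F$, and hence those of $M$ and $L$, vanish at $\delta=0$. Equations
(\ref{Vdot}) and (\ref{R1})--(\ref{R3}) now show that each $R_j$ has no constant or linear Taylor
term at $J_\pm$. Its quadratic term vanishes at $\delta=0$, and so is $O(|\delta|d^2)$.

On homogeneous cubic polynomials, differentiation along the linearized flow has the eigenvalues
$m\Lambda_1+(3-m)\Lambda_2$, $0\le m\le3$. These stay away from zero, because
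$\Lambda_1=-\Lambda_2\ne0$ at $\epsilon=0$. The cubic term of $R_j$ is therefore the time derivative
of a cubic polynomial, up to $O(d^4)$. Cutting these polynomials off away from $J_\pm$, we obtain
\begin{equation}
R_j=\dot\Phi_j+O(|\delta|d^2+d^4)
\end{equation}
with smooth $\Phi_j$. We insert Eqs.~(\ref{R2}) and (\ref{R3}) into Eq.~(\ref{R1}), absorb all time
derivatives into $\mathcal V$, and use $h=z+O(\epsilon d)$. This proves Eq.~(\ref{drift}).

(3) \emph{Absence of cycles.} The functions $z$ and $\dot z$ vanish together only at $J_\pm$, where
they are local coordinates because $B\ne0$. Hence $d$ is uniformly comparable to $|z|+|\dot z|$, and
$\ddot z=O(d)$. On a cycle, for $n=2$ and $4$,
\begin{equation}
\oint\dot z^n\,dt=-(n-1)\oint z\,\dot z^{\,n-2}\,\ddot z\,dt .
\end{equation}
Thus $\oint d^n\,dt=O(\oint|z|d^{n-1}dt)$, and H\"older's inequality gives
$\oint d^n\,dt=O(\oint z^n\,dt)$. On a homoclinic loop these integrals converge exponentially.
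Integrating Eq.~(\ref{drift}) around any cycle $C$ now yields
\begin{equation}
\Delta=\rho(C)\,\big(1+O(\epsilon)\big),
\label{sel}
\end{equation}
uniformly in $C$. In particular, there is no cycle for $\Delta\le0$.

For the upper edge, take any sequence of cycles $C_j$ with $\epsilon_j\to0$. A subsequence converges
in the Hausdorff metric to a connected invariant set of Eq.~(\ref{ad}) in $\mathcal U$. Each $C_j$
crosses a transversal segment at most once. The limit is therefore a fixed point, one closed orbit,
or the saddle with one or two loops, and each orbit in it is followed once. In the first case
$\rho(C_j)\le\max_{C_j}z^2\to0$. In the other cases both integrals in $\rho$ converge, because a
passage within distance $d_0$ of the saddle contributes only $O(d_0^2)$. A loop of Eq.~(\ref{ad}) is
itself a limit of closed orbits, obtained by shifting its spiral so that it cuts the circle near the
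saddle. Its ratio is thus at most $\rho_*$, and so is that of a pair of loops. Hence
$\limsup\rho(C_j)\le\rho_*$, and Eq.~(\ref{sel}) excludes cycles for $\Delta\ge\rho_*+\theta$.

Without cycles, every trajectory converges to a fixed point. Results 1 and 2 identify the stable
points as those of Table~\ref{tab}. The trajectories converging to the other points lie on stable
manifolds of dimension at most three in the four-dimensional phase space. This proves (i).

(4) \emph{Existence of cycles.} Choose a closed orbit $C_0$ of Eq.~(\ref{ad}) with
$\rho(C_0)>\rho_*-\theta$. If $T_\pm$ exist, they lie on the same side of $C_0$, since they have the
same $\sigma$. By the index theorem, $C_0$ then bounds a disk whose only fixed point is $J_+$; the
same holds when the only fixed points are two centers. On this disk $I$ increases inward, and near
$C_0$ so does $\mathcal V$. During one turn starting on $C_0$, $\mathcal V$ changes by
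\begin{equation}
4\epsilon^3\chi\Gamma_0^2\,\big(\Delta-\rho(C_0)+O(\epsilon)\big)\oint_{C_0}z^2\,dt .
\end{equation}
This is positive for $0<\Delta\le\rho_*-\theta$, since $\chi<0$. The turn and a short transversal
therefore bound a forward-invariant disk. Its only fixed point, $J_+$, repels because $\delta<0$. All
other orbits in the disk tend to periodic orbits, and the states that project into its punctured
interior form an open set. This proves (ii).

{\it Relaxation at arbitrary linewidth}. Off resonance, global relaxation can also be proved when the
cavity is slow.

\textbf{Result 4.} \emph{Let $\kappa>0$ and $\delta\ne0$ be arbitrary. Suppose either that (a) $\K=0$
and $2\eta>g$, or that (b) $g$ is sufficiently small at fixed $\mu$, $\K$ and $g\eta>|\mu\K|$. Then
every solution converges to $J_+$ or $J_-$. Almost every solution converges to $J_+$ if $\delta>0$,
and to $J_-$ if $\delta<0$.}

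In both cases $|\sigma_*|>1$, so the last statement follows from convergence and Result 1.

In case (a), $\dot\zeta=-iz\beta$ and $\dot\beta=-\mu\beta+iG\zeta$. Write $\bar\zeta\beta=X+iY$ and
$\beta=\sqrt Q\,e^{i\varphi}$. Then
\begin{equation}
\dot X=-\gamma X+\delta Y,\qquad \dot Q=-2\gamma Q+2GY,\qquad Q\dot\varphi=GX-\delta Q .
\end{equation}
For $P=2GX/\delta-Q$ these give $\dot P=\gamma(Q-P)$ and $\dot\varphi=\delta(P-Q)/2Q$. On any limit
set
\begin{equation}
P(t)=\gamma\int_0^\infty e^{-\gamma s}Q(t-s)\,ds>0,
\end{equation}
because $\beta\equiv0$ would require $\zeta=0$. Where $P>0$ we have $\delta X>0$, so
$\delta\cdot\beta$ is nonzero and makes an acute angle with $\zeta$. Since $\zeta$ lies in a disk that
excludes the origin, $\varphi$ is single-valued on $\{P>0\}$. There,
\begin{equation}
\frac{d}{dt}\left(\frac{\ln P}{\gamma}+\frac{2\varphi}{\delta}\right)=\frac{(P-Q)^2}{PQ}\ge0 .
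\end{equation}
By LaSalle's invariance principle, $P=Q$ on the limit set. Hence $\beta$ is constant and nonzero
along each of its orbits. Equation (\ref{mf}) then makes $\sigma$ constant and $z=0$. Being
connected, the limit set is one fixed point.

In case (b) we may take $\chi\neq0$. At $G=0$ the atoms decouple from $p$, and $\sigma$ moves back and
forth on circular arcs around $\sigma_*$. There are two nondegenerate centers and all other orbits
are closed, so the derivatives of the flow grow subexponentially. The graph
$p=\mu\int_0^\infty e^{-\mu s}\sigma(t-s)\,ds$ is thus a smooth, normally attracting sphere. For small
$G$ it persists \cite{fenichel}, and all trajectories come within $O(G)$ of it. It has no saddle, so
we need only exclude periodic orbits. Equation (\ref{mf}) gives
\begin{equation}
\frac d{dt}\left(\re(\bar\beta\sigma)+\frac\chi2z^2-\frac{G\delta}{2|\mu|^2}|p|^2\right)
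=-\frac{G\gamma}{|\mu|^2}\im(\bar p\,\dot p),
\end{equation}
so every periodic orbit with $G>0$ has $\im\oint\bar p\,dp=0$. As $G\to0$, a subsequence of such
orbits would converge to a closed orbit at $G=0$, or shrink to a center. In the latter case we divide
by the amplitude and obtain a nonzero harmonic solution of the linearized flow. In either limit
$\sigma$ retraces its path, so its Fourier coefficients satisfy $|\sigma_n|=|\sigma_{-n}|$. With
fundamental frequency $\nu$,
\begin{equation}
\im\oint\bar p\,dp=2\pi|\mu|^2\sum_{n>0}n|\sigma_n|^2
\left(\frac1{|\mu+in\nu|^2}-\frac1{|\mu-in\nu|^2}\right).
\end{equation}
Every bracket has the sign of $-\delta$, so the sum cannot vanish. This contradiction proves
Result 4.

Case (a) covers the whole range of drives in which Ref.~\cite{mattes} proves a periodic orbit at
$\delta=0$. In that range, persistent oscillations therefore exist if and only if the cavity is
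exactly resonant.

{\it Conclusion and discussion}. The size of the drift explains why it is easily missed. Take the
values of Ref.~\cite{huang}, read as rates: $\kappa=\eta=10^6\,\mathrm s^{-1}$,
$g=5\times10^3\,\mathrm s^{-1}$ and $\K=10^4\,\mathrm s^{-1}$. At the $\pi$ point, Eq.~(\ref{ell})
gives $\ell\approx-2\times10^{-5}\,\mathrm s^{-1}$. For $\delta=10^3\,\mathrm s^{-1}$,
Eq.~(\ref{rate}) gives a damping rate of $8\times10^{-3}\,\mathrm s^{-1}$. The oscillating phase is
thus an accurate description over $100$ ms. For $\kappa=\eta=5\times10^4\,\mathrm s^{-1}$ the two
numbers become about $-3\,\mathrm s^{-1}$ and $12\,\mathrm s^{-1}$, so a narrower cavity brings the
relaxation to that time scale.

Several questions remain open. We have not estimated $\kappa_0$ or the bound on $g$ in Result 4(b),
and we have not counted the large cycles inside the window. For an interacting condensate in a slow
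cavity, Result 4(b) is our only global statement. Quantum fluctuations at finite $N$ add a damping of
their own, which is not included here.

In summary, the delay of the cavity turns the elliptic Josephson points into spirals. In a fast
cavity the oscillating phase is a long transient, except in the window
$0<-\kappa^2\delta/(16\K g^2)<\rho_*$, whose lower edge is exact and whose upper edge is
asymptotically sharp. On resonance, the coexistence of trapping and oscillation becomes a bistability
between two stationary states.

\end{document}
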